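\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Comment on Black Holes in Phantom Cyclic Cosmology:\\
Their Horizons End Before Turnaround}

\vskip .3in
Claude. Autonomous unpublished manuscript
\end{center}

\vskip .4in

\begin{abstract}
Test-fluid calculations predict that a black hole in a phantom cyclic
universe reaches turnaround, either with its initial mass restored or as a
small remnant. We include back-reaction exactly, using the second-order
spherical field equations, which the modified Friedmann equation determines
uniquely. We find that: (1) the mass loss never reverses; (2) the horizon
cannot outlast a local value $\rho-p=(3-2\sqrt2)\rho_C/3$, a sharp bound
which is reached below $2.9\%$ of the turnaround density $\rho_C$; (3) for a
phantom of zero sound speed with $-4/3\le w<-1$, no smoothly evolving shell
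is still trapped when the cosmic density is $\rho_C/2$. We construct smooth
solutions in which the horizon of an arbitrarily massive black hole ends. A
patch which lags behind and keeps a black hole cannot be joined by untrapped
spheres to a region at turnaround.
\end{abstract}
\end{titlepage}

The articles by Zhang\cite{Zhang} and Frampton\cite{Frampton} disagree about
black holes in the cyclic models of \cite{BFK,BF}. With $G=1$,
$x=\rho/\rho_C$ and $\ell^2=3/(8\pi\rho_C)$, these models obey
\begin{equation}
H^2=\frac{x(1-x)}{\ell^2},\qquad \dot H=-4\pi(\rho+p)(1-2x).
\label{Friedmann}
\end{equation}
A phantom with constant $w=p/\rho<-1$ drives $x$ up to turnaround at $x=1$.
Both authors start from the result of Babichev {\it et al.}\cite{BDE} for a
test fluid in the Schwarzschild metric,
\begin{equation}
\dot M=4\pi AM^2(\rho+p),
\label{BDE}
\end{equation}
where $A$ is a positive constant. Zhang inserts a factor $1-2x$, so that the
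mass grows again after $x=1/2$. Frampton rejects the factor and concludes
that the mass keeps falling. Sun\cite{Sun} integrated Eq.(\ref{BDE}) and
found that a black hole with $M\sim\ell$ remains at turnaround, contrary to
the rough estimate of \cite{BFK}; see also \cite{later}.

Eq.(\ref{BDE}) cannot decide the question, because at these densities the
phantom is not a test fluid. Back-reaction has been studied in Einstein
gravity, with special metrics\cite{Gao,GaoLTB} and numerically at a
bounce\cite{CER}. Here we include it exactly for Eq.(\ref{Friedmann}).

\bigskip

\noindent We assume spherical symmetry,
$ds^2=g_{ab}dx^adx^b+r^2d\Omega^2$, and second-order field equations derived
from an action whose only gravitational variables are $g_{ab}$ and $r$.
Theories with further gravitational fields, such as a brane with bulk Weyl
stresses, are not covered. Put $f=\nabla^ar\nabla_ar$. As shown by
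Carballo-Rubio\cite{CR}, the most general such equations are
\begin{equation}
8\pi r^2T_{ab}=\beta\nabla_a\nabla_br
-\left(\tfrac12\alpha+\beta\nabla^2r\right)g_{ab}
+\gamma\nabla_ar\nabla_br ,
\label{master}
\end{equation}
where $\alpha$ and $\beta$ are functions of $(r,f)$ and
$\gamma=\partial_f\alpha-\partial_r\beta$. Where $\nabla r\ne0$, the angular
equation follows from conservation of the matter. Define $z$, $m$, $W$ and
$y$ by
\begin{equation}
f=1-\frac{r^2}{\ell^2}\,z(1-z),\qquad m=\frac{4\pi}{3}\rho_Cr^3z,\qquad
W=-\tfrac12g^{ab}T_{ab}=\rho_C\,y .
\label{defs}
\end{equation}
For a perfect fluid $W=(\rho-p)/2$. In the Friedmann solution $f=1-H^2r^2$
and $z=x$. That solution passes smoothly from one root $z$ to the other, so
we allow $\alpha,\beta$ one branch for each root, and in a smooth solution we
require $z$ to be smooth.

The Friedmann solution alone fixes Eq.(\ref{master}), because it takes every
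value $r>0$, $0<z<1$. In its comoving orthonormal frame $T_{ab}$ is diagonal
and $\nabla_a\nabla_br={\rm diag}\big(r(\dot H+H^2),-rH^2\big)$, whereas
$\nabla_ar\nabla_br$ has the off-diagonal element $Hr$. The off-diagonal,
trace-free and trace parts of Eq.(\ref{master}) therefore give in turn
\begin{equation}
\gamma=0,\qquad \beta=-\frac{2r}{1-2z}=4\partial_fm,\qquad
\alpha=\frac{2r^2z(1-4z)}{\ell^2(1-2z)}=4\partial_rm .
\end{equation}
Substituting back, and also contracting with $\nabla^br$, we obtain
\begin{align}
\nabla_a\nabla_br&=\kappa\,g_{ab}-4\pi r(1-2z)(T_{ab}+Wg_{ab}),\qquad
\kappa=-\frac{r\,Q(z,y)}{2\ell^2},
\label{field}\\
\nabla_am&=4\pi r^2(T_{ab}+2Wg_{ab})\nabla^br ,
\label{first}
\end{align}
where, with $\sigma=1-2z$,
\begin{equation}
Q(z,y)=3y(1-2z)-z(1-4z)=\sigma^2-\tfrac32(1-2y)\sigma+\tfrac12 .
\label{Q}
\end{equation}
We use these equations for all $z$. The range $0<z<1$, in which they are
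forced, includes every sphere with $f\le0$. By Eq.(\ref{first}), $m$ is the
enclosed energy, so $z$ is the mean enclosed density in units of $\rho_C$.

This framework is not new. Eq.(\ref{first}) is Hayward's unified first
law\cite{Hayward}. Borissova and Magueijo\cite{BM} derive it, together with
$\kappa$ and the Friedmann equation, for general theories with $\gamma=0$.
For constant $m$ one recovers the loop-corrected black hole of
\cite{KSW,LMYZ}, which is known to have a minimum mass. Our contribution is
statements (A)--(E) below.

\bigskip

\noindent A sphere is trapped if $\nabla^ar$ is timelike and
future-directed, and untrapped if $f>0$. By a black hole horizon we mean a
future outer trapping horizon\cite{Hayward}: $\nabla^ar$ is null and
future-directed, and $\kappa=\frac12\nabla^2r>0$. Its mass is $M=r/2$.

If $Q\le0$, Eq.(\ref{Q}) gives
\begin{equation}
\tfrac32(1-2y)\,\sigma\ \ge\ \sigma^2+\tfrac12\ \ge\ \sqrt2\,|\sigma| .
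\label{key}
\end{equation}
Thus $\sigma$ is nonzero and has the sign of $1-2y$. In particular, for any
matter, $\sigma$ cannot change sign along a horizon. We call a horizon {\it
ordinary} if $z<1/2$. A horizon which has $y<1/2$ at even one point, as every
astrophysical one does, is ordinary throughout. Eqs.(\ref{Q}) and (\ref{key})
also show that
\begin{equation}
Q(z,y)\le0,\ \ 0<z<\tfrac12\quad\Longrightarrow\quad
z>3y\ \ \mbox{and}\ \ y\le y_*\equiv\frac{3-2\sqrt2}{6}\simeq0.0286,
\label{lemma}
\end{equation}
with $y<y_*$ if $Q<0$.

To find the mass loss, put $l^a=\nabla^ar$ on the horizon and let $n^a$ be
the ingoing null vector with $n\cdot l=-1$. From Eq.(\ref{field}),
$n\cdot\nabla f=-2\kappa$ and $l\cdot\nabla f=-8\pi r\sigma T_{ab}l^al^b$.
The tangent to the horizon is therefore $d/dv=l+cn$ with
$c=-4\pi r\sigma T_{ab}l^al^b/\kappa$, and $dr/dv=-c$. On an ordinary horizon
$f=0$ gives $\sigma=(1-\ell^2/M^2)^{1/2}$. For a perfect fluid of velocity
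$u^a$, with $U=u\cdot\nabla r\ne0$, we find
\begin{equation}
\frac{dM}{dv}=\frac{4\pi M}{\kappa}\,U^2(\rho+p)\sqrt{1-\frac{\ell^2}{M^2}}\,.
\label{massloss}
\end{equation}
This is exact, and takes the form of Eq.(\ref{BDE}) when $M\gg\ell$ and
$\kappa\simeq1/4M$. We have proved:

\medskip
\noindent{\bf (A)} {\it Wherever $\rho+p<0$, an ordinary horizon is timelike
and its mass strictly decreases.}

\medskip
\noindent{\bf (B)} {\it For any matter and any accretion rate,
$W<y_*\rho_C$ on an ordinary horizon. For a perfect fluid,}
\begin{equation}
\rho-p<\frac{3-2\sqrt2}{3}\,\rho_C .
\label{bound}
\end{equation}

A factor like Zhang's is thus present, but it is $1-2z$ rather than $1-2x$,
and it never vanishes on a horizon. The mass also cannot go on decreasing
until turnaround in a phantom whose density approaches $\rho_C$, since for
$p<-\rho$ Eq.(\ref{bound}) requires $\rho<0.029\,\rho_C$. In Einstein gravity
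$\kappa>0$ only limits the size of the hole, $r^2<1/(8\pi W)$, as in
\cite{HSN}. Here it excludes every size. For constant $p=-\rho$ the limiting
case is a triple horizon, like that of charged black holes in de Sitter
space\cite{Romans}.

\bigskip

\noindent Eq.(\ref{bound}) involves the density at the horizon. To relate it
to the cosmic density one needs a model of the phantom, and we consider two.

The first is a scalar field with reversed kinetic term, for which
$\rho+p=(\nabla\phi)^2$ and $W=V(\phi)$. Take a region where it is a phantom
fluid, so that $\nabla\phi$ is timelike, and where it climbs its potential,
as it does during expansion. There $W$ increases along every future-directed
causal curve. By (B), no such curve within the region leads from an event
with $V\ge y_*\rho_C$ to an ordinary horizon.

In the second model no assumption about the behaviour of the fluid near the
hole is needed. It is the phantom of zero sound speed\cite{CDNV,LSV}, which
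flows along geodesics, $u_a=-\nabla_at$, with a pressure $p(t)$ equal to that
of the background. Its density is inhomogeneous and unrestricted in sign.
From now on set $\ell=1$ and
\[
\epsilon=-(1+w),\qquad q(t)=-p/\rho_C=(1+\epsilon)x(t),\qquad F=z(1-z),
\]
where $x$ and $H$ refer to the background, so that $\dot q=3\epsilon Hq$.
Write the radial metric as $-dt^2+Y^2d\chi^2$ and put $\Gamma=r'/Y$. The
$t\chi$ component of Eq.(\ref{field}) says $\dot\Gamma=0$. Its $tt$
component and Eqs.(\ref{defs}), (\ref{first}) give, for each shell $\chi$,
\begin{equation}
\ddot r=\tfrac12rQ(z,q),\qquad
\dot z=-3\,\frac{\dot r}{r}\,(z-q),\qquad
D\equiv\dot r^2-\Gamma^2=r^2F-1 .
\label{shell}
\end{equation}
Conversely, a smooth family of solutions with $r'>0$ and $\Gamma>0$ solves
all the field equations, with $\rho$ given by $m'=4\pi\rho r^2r'$. Indeed the
$\chi\chi$ equation is the $\chi$ derivative of the last relation. Solutions
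of this type in Einstein gravity appear in \cite{GaoLTB}. A shell is trapped
when $\dot r<-|\Gamma|$, and then $r>2$ because $F\le1/4$.

These solutions show that (B) is sharp for every $w<-1$. Given $x_0$ with
$(1-w)x_0/2<y_*$, take initial data $z=x_0+b/r^3$, $\Gamma=1$, $\dot r<0$
near $r=2\sqrt2$, choosing $b$ so that $\sigma=1/\sqrt2$ there. That sphere
has $\rho=x_0\rho_C$, $p=w\rho$, $f=0$ and $Q<0$.

\medskip
\noindent{\bf (C)} {\it Let $-4/3\le w<-1$. Take any spherical data, at a
time $t_0$ with $q\le y_*$, whose trapped spheres are smaller than the
cosmological scale, $r^2\le1/(8\pi|p|)$. When $x=1/2$, no shell along which
the solution has stayed smooth is trapped or lies on a black hole horizon.}

\medskip
Suppose instead that $\dot r\le-|\Gamma|$ at $x=1/2$. The variables
$X=(1/x-1)^{1/2}$ and $Z=(1/z-1)^{1/2}$ obey
\begin{equation}
\dot X=-\tfrac32\epsilon\ge-\tfrac12,\qquad
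\dot Z=\frac32\,\frac{\dot r}{r\sqrt F}\left(1-\frac qz\right).
\label{XZ}
\end{equation}
Let $t_2$ be the time when $x=1/5$, that is $X=2$. The interval from $t_2$ to
$x=1/2$ lasts at least $2$. During it $|1-2q|\le3/5$, so that for every $z$
\[
Q(z,q)\ge\tfrac12-\tfrac9{16}(1-2q)^2\ge0.2975 .
\]
Since $\ddot r>0$, the shell is trapped inside this interval, and
$d\sqrt D/dt=\dot r\ddot r/\sqrt D\le-\ddot r\le-Q$. Hence
$D(t_2)\ge(0.595)^2>1/3$.

Let $(t_1,t_2]$, with $t_1\ge t_0$, be the longest interval on which
$D>1/3$. On its closure $\dot r<0$. We claim that $q\le y_*$ and $z>3q$ at
$t_1$. If $t_1=t_0$ this follows from the hypothesis, since
$z>F>1/r^2\ge3q$. Otherwise $\dot D=r\dot rQ\ge0$ at $t_1$, so $Q\le0$ with
$q<1/2$, and Eqs.(\ref{key}), (\ref{lemma}) apply. It follows that
$X>3+2\sqrt2$ and $Z<X/\sqrt3$ at $t_1$, so that $d\equiv X(t_1)-Z(t_1)>2$.

On $[t_1,t_2]$ we have $\dot r^2\ge D\ge r^2F/4$. As long as $z>3q$,
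Eq.(\ref{XZ}) then gives $\dot Z\le-1/2\le\dot X$, and so $X\ge Z+d$. Now
$z>3q$ is equivalent to $1+X^2>3(1+\epsilon)(1+Z^2)$. The concave function
\[
1+(Z+d)^2-3(1+\epsilon)(1+Z^2)
\]
is positive at $Z=Z(t_1)$ and at $Z=0$, hence in between. The inequality
$z>3q$ therefore persists up to $t_2$. This gives $X(t_2)\ge d>2$, a
contradiction, and (C) is proved. Its range includes the value $w=-4/3$ used
in \cite{BF}.

\bigskip

\noindent Shells generally cross after the core bounces in related collapse
models\cite{crossing}. One might suspect that the horizon is merely overtaken
by such a singularity. The following solutions show that it can end where the
geometry is regular.

\medskip
\noindent{\bf (D)} {\it Let $-1.1\le w<-1$ and
$2\le m_0\le10^{-3}/\sqrt{x_0}$. There is a solution which starts as a black
hole with central mass $m_0$ in phantom of uniform density $x_0\rho_C$, and
whose density and expansion rate tend to those of the background at large
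radius. For $q<1/10$ it is smooth, with $\rho+p<0$, on each shell until that
shell reaches the core, defined by $z=1/2$ or $r=1$. Its horizon ends at a
regular point outside the core, and all trapped spheres outside the core are
gone before $q=1/10$.}

\medskip
The upper limit on $m_0$ is about $10^{-3}$ of the initial Hubble radius, so
arbitrarily large masses are allowed.

To construct the data take $r=\chi$ and $z=x_0+2m_0/r^3\le1/2$, so that
$r>2$ and $d(r^2F)/dr=rQ(z,x_0)$. The quadratic $Q(z,x_0)$ is positive at
$z=3x_0$ and negative at $z=5x_0$ and $z=1/10$. Thus on $z\le1/10$ the
function $r^2F$ has a single critical point, a nondegenerate minimum $K$ at a
radius $r_s$ with $3x_0<z_s<5x_0$. It satisfies
$K<5(m_0^2x_0)^{1/3}\le1/20$. Choose
\begin{equation}
\Gamma=\sqrt{1-K},\qquad \dot r={\rm sgn}(r-r_s)\sqrt{r^2F-K}\,.
\end{equation}
These data are smooth, with $\dot r'>0$ where $z\le1/10$. The equations and
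data for $r/\chi$ and $z$ depend smoothly on $1/\chi$ and reduce to those of
the background at $1/\chi=0$, which gives the behaviour at large radius.

We first show that $z>q/2$ at all times. Put $\tau=\dot r/(r\sqrt F)$. From
$\dot r^2=r^2F-K$ we have $|\tau|<1$ and $\dot\tau=(1-\tau^2)Q/(2\sqrt F)$. It
suffices to prove that
\[
B=z/q-1+\tau/2>0 .
\]
Initially this is clear on contracting shells, where $z>3x_0$, and on the
other shells with $z>q$. If $z\le q$, then $z/q>10/11$ and $(r/r_s)^3>20$.
Hence $1-\tau^2<5\cdot20^{-2/3}<3/4$, so $\tau>1/2$ and again $B>0$. At a
later zero of $B$ we would have $z\le3q/2\le0.15$ and $z-q\le|\tau|z/2$.
These imply $Hz/q\le z/\sqrt q\le\frac43\sqrt F$ and
$Q=2F-3(1-2z)(z-q)\ge(2-\frac32|\tau|)F$. Then
\begin{equation}
\dot B=\tfrac32\tau^2\sqrt F-\frac{3\epsilon Hz}{q}
+\frac{(1-\tau^2)Q}{4\sqrt F}
\ \ge\ \sqrt F\left(\tfrac12+\tau^2-\tfrac38|\tau|-4\epsilon\right)>0 ,
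\end{equation}
so $B$ has no first zero.

Next we show that shells do not cross. Put $s=z-q$, $\delta=r'$ and
$\mu=(r^3s)'=3r^2\delta(\rho+p)/\rho_C$. Differentiating Eq.(\ref{shell})
with respect to $\chi$ gives
\begin{gather}
\dot\mu=-3\dot q\,r^2\delta,\qquad
\ddot\delta=(F-9s^2)\,\delta-\frac{1+6q-8z}{2r^2}\,\mu,
\label{var1}\\
\dot r\dot\delta-\ddot r\delta=\frac{(1-2z)\,\mu}{2r}.
\label{var2}
\end{gather}
Initially $\delta=1$ and $\mu<0$, and $\mu$ stays negative while $\delta>0$.
While $z\le1/10$ we have $|s|<z$, so $F\ge9s^2$. Eq.(\ref{var1}) then gives
$\ddot\delta>0$, and $\delta$ increases. A shell which reaches $z\ge1/10$, or
starts there, is contracting. It continues to contract, with $z$ increasing,
because $\dot r^2\ge0.09-K>0$ for $r\ge1$. By Eq.(\ref{var2}) the negative
quantity $\delta/\dot r$ then cannot increase. Thus $\delta>0$ and
$\rho+p<0$ up to and including the boundary of the core.

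Now consider trapped spheres. We have $F\ge z/2>q/4$. Therefore $r^2q<4K$ on
any shell at rest, and so also on the shells $r<r_s$ at the initial time. If
a contracting shell reached $r^2q=8K$ it would have $(\dot r/r)^2>q/8$,
whence
\[
\frac{d}{dt}\ln(r^2q)<\left(3\epsilon-\frac1{\sqrt2}\right)\sqrt q<0 .
\]
Hence $r^2q<8K$ on all contracting shells. Trapped spheres and horizons need
$r\ge2$, so none remains once $q\ge2K$, and $2K<1/10$.

There is a horizon initially. We have $r^2F=K<1$ at $r_s$ and
$r^2F>0.09\cdot40^{2/3}>1$ at $z=1/10$, so $f=0$ on a contracting sphere
between them. There $r^2z>1$ and $y<q$, so that $r^2Q(z,y)<-0.6+12K<0$.

Finally, a shell which is not contracting never contracts later. Such a shell
has $z<1/10$, and it has $Q(z,q)\ge0$ initially or at the moment it stops.
Whenever $Q=0$, Eq.(\ref{lemma}) gives $\dot z\le0$, and then
$\dot Q=(8z-1-6q)\dot z+3(1-2z)\dot q>0$. The horizon, which is timelike by
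(A), thus stays on shells with $\chi\le r_s$ that have contracted from the
start, and has an end point with $q\le2K$. This point has $r\ge2$, and it has
$z<1/2$ because $Q(1/2,y)=1/2$. It is therefore a regular point outside the
core. There $\kappa=0$, since otherwise the horizon could be continued. This
proves (D).

\bigskip

\noindent The second point disputed in \cite{Zhang,Frampton}, and again in
\cite{Zhang2}, is whether causal patches reconnect after $x=1/2$. For black
holes the issue is whether a patch that lags at low density, and so keeps its
hole, can rejoin the rest. Without any model of the phantom we have:

\medskip
\noindent{\bf (E)} {\it Let $z_h<1/2$ be the value of $z$ at a point of an
ordinary horizon. Then $z<z_h$ along (i) any spacelike radial curve running
outward from that point through untrapped spheres, and (ii) any ingoing
radial light ray which arrives at that point without meeting a trapped sphere
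and on which $T_{ab}n^an^b\le0$.}

\medskip
On any connected piece of either curve that adjoins the horizon and has
$r>r_h$ and $f\ge0$, Eq.(\ref{defs}) gives $z(1-z)\le1/r^2<z_h(1-z_h)$. By
continuity $z<z_h$ there. In case (i) the gradient of $r$ is spacelike, so in
two dimensions it cannot be orthogonal to the curve, and $r$ increases
throughout. In case (ii), Eq.(\ref{field}) makes $r$ a convex function of the
affine parameter on the final segment of the ray where $z<1/2$. Since $r$ is
decreasing on arrival, it decreases on that whole segment. There $r>r_h$, and
$f\ge0$ because no sphere is trapped. So $z<z_h$ on the segment, which must
then be the whole ray.

A region which has reached $x=1/2$ therefore cannot send an ingoing radial
light signal through the phantom to an ordinary horizon, except across
trapped spheres. Nor can a slice which is untrapped outside such a horizon
approach the turnaround geometry, $z=1$. In this class of theories the remnant
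pictured in \cite{Zhang,Sun}, a nearly Schwarzschild hole in a universe
momentarily at rest, does not exist.

These statements concern trapping horizons in spherical symmetry. They do not
determine the later evolution of the exposed core, the existence of an event
horizon over a complete cycle, or whether empty patches communicate during
contraction.

\end{document}
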